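\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{claim}[theorem]{Claim}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\newcommand{\SqCol}{\textnormal{\textsc{Square Coloring}}}
\newcommand{\block}[1]{\smallskip\noindent(\textbf{#1.})}

\title{A Short Proof that Square Coloring Is\\ Subexponential on Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a \emph{square coloring} of a graph, two vertices may share a color only if
their distance exceeds $2$. Agrawal, Marx, Neuen and Slusallek proved that, given
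an $n$-vertex planar graph and a number $q$, the existence of a square coloring
with $q$ colors can be decided in time $2^{O(n^{2/3}\log n)}$. We give a short
proof that assumes only basic facts on planar graphs and the planar separator
theorem. It uses no tree decompositions, protrusion decompositions or integer
programs. Instead, we glue the faces of a triangulation together greedily, and one
dynamic programming step handles every gluing. The same argument gives the
slightly better bound $2^{O(n^{2/3}\log^{1/3}n)}$, and it applies to distance-$d$
colorings for every fixed $d$.
\end{abstract}

\section{Introduction}

For a graph $G$ and an integer $d\ge1$, the \emph{power} $G^d$ is obtained by
joining every two vertices whose distance in $G$ is at most $d$. In the \SqCol\
problem we receive a graph $G$ and a number $q$, and have to decide whether $G^2$
has a proper coloring with $q$ colors. Squares of planar graphs have been studied
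extensively; see Cranston's survey~\cite{Cranston}.

On planar graphs, \SqCol\ is NP-hard for each fixed
$q\ge4$~\cite[Theorem~1.3]{AMNS}. The usual route to a subexponential algorithm,
recursion on small separators, is not directly available. A single separator
vertex may have almost $q$ neighbors, and the two sides have to agree on how to
divide the colors among them. Agrawal, Marx, Neuen and Slusallek overcame this
obstacle in the main algorithmic result of their paper.

\begin{theorem}[{\cite[Theorem~1.4]{AMNS}}]\label{thm:amns}
On $n$-vertex planar graphs, with $q$ part of the input, \SqCol\ has an algorithm
with running time $2^{O(n^{2/3}\log n)}$.
\end{theorem}

Their proof, the only one we know of, develops two separate algorithms. For
$q\le n^{1/3}$, a layering argument bounds the treewidth of $G^2$, which leads to
running time $q^{O(\sqrt{qn})}$. For larger $q$, they reach $n^{O(n/q)}$ as
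follows. A small dominating set is turned into a protrusion decomposition by a
result of Bodlaender et al.~\cite{Meta}. Each protrusion is processed by an
algorithm for bounded treewidth that solves integer programs at the join
nodes~\cite[Section~3]{AMNS}. A further dynamic program then reconciles the
protrusions with each other and with a coloring of the root
bag~\cite[Section~5]{AMNS}.

We replace this machinery by a few elementary lemmas. They prove the following
statement, whose case $d=2$ implies Theorem~\ref{thm:amns} and both of the bounds
just mentioned.

\begin{theorem}\label{thm:main}
Fix $d\ge1$. Given an $n$-vertex planar graph $G$ and $q\ge1$, one can decide
deterministically whether $G^d$ is $q$-colorable in time
\[
 2^{O\left(\min\left\{\frac nq\log(q+1),\ \sqrt{qn}\right\}\right)}\cdot n^{O(1)},
\]
and hence in time $2^{O(n^{2/3}\log^{1/3}n)}$.
\end{theorem}

The complexity for $d\ge3$ is posed as a question in~\cite[Section~7]{AMNS}, and
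Theorem~\ref{thm:main} supplies an upper bound. Allowing general $d$ adds no step
to the proof. The hardness results of~\cite{AMNS} and its sharp bounds in terms of
treewidth are neither used nor reproved here.

\subsection{Our Techniques}

\paragraph{One dynamic programming step.}
We work directly in the graph to be colored. When a vertex set $A$ has been
colored, all that matters about a color class is its neighborhood outside $A$,
which we call its \emph{trace}. All that matters about the coloring is the
multiset of its $q$ traces. If $t$ traces are possible, there are at most
$\min\{t^q,(q+1)^t\}$ such multisets. We show how to compute the feasible
multisets for a disjoint union of any number of sets from those of its parts. The
parts share no vertices, so no color plays a special role and there are no kinds
of conflict to distinguish.

\paragraph{Gluing faces.}
After discarding vertices that can be colored greedily, everything lies near one
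of $k\le n/q$ centers. We triangulate and grow a breadth-first forest from the
centers. If the border of a set of faces has $g$ edges outside the forest, then it
has only $O(g)$ vertices, and only $2^{O(g)}$ traces are possible. Greedy gluing
maintains $g\le3$ and leaves at most $2k$ pieces. Combining these all at once
costs $(q+1)^{O(k)}$. Combining them one by one, in an order given by the
separator theorem, costs $2^{O(q\sqrt k)}$. This choice is the only difference
between many colors and few colors.

\paragraph{Relation to earlier work.}
From~\cite{AMNS} we keep the initial reduction to $O(n/q)$ centers, the ideas of
counting colors by type and of adding them one at a time, and the final trade-off.
Counting colors by type already appears in the clique-width algorithm of Kobler
and Rotics~\cite{KR}. In that setting, Courcelle, Durand and Raskin~\cite{CDR}
showed that one algorithm can serve both few and many colors. Representing sets by
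their neighborhoods across a cut is the idea behind boolean-width, due to
Bui-Xuan, Telle and Vatshelle~\cite{BTV}. Our gluing process is essentially the
construction of the Voronoi diagram of a planar graph by Marx and
Pilipczuk~\cite[Section~4.4]{MP}, who also exploit separators of this diagram.
Covering a border by paths to the root is the classical way to bound the treewidth
of planar graphs of small radius (see, e.g.,~\cite{Eppstein}). Our contribution is
to run one dynamic programming step along the construction of the diagram and then
on the diagram itself.

\subsection{Structure of the Paper}

Section~\ref{sec:prelim} lists the facts we assume. Section~\ref{sec:dp} describes
the dynamic programming step, which works in any graph. Section~\ref{sec:planar}
contains the gluing process and the proof of Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Basics.}
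We write $[p]=\{1,\dots,p\}$. Graphs are simple unless they are called
multigraphs. For a vertex set $I$ of a graph $H$, we let $N_H(I)$ be the set of
vertices with a neighbor in $I$. The distance $\dist_H(I,v)$ is the least distance
from a member of $I$ to $v$; it is infinite if $I$ is empty.

\paragraph{Colorings.}
A \emph{$q$-coloring} of a set $A\subseteq V(H)$ is a sequence of $q$ pairwise
disjoint, possibly empty, independent sets of $H$ whose union is $A$.

\paragraph{Planar graphs.}
A planar graph on $m\ge3$ vertices can be extended to a plane triangulation in
polynomial time by adding edges. The triangulation has $3m-6$ edges and $2m-4$
faces, each edge lies on two distinct faces, and the dual graph is planar and
connected. Beyond this we need only the separator theorem and a standard
consequence of it.

\begin{theorem}[Lipton and Tarjan~\cite{LT}]\label{thm:lt}
The vertices of a $p$-vertex planar graph can be partitioned in polynomial time
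into sets $X,Y,S$ such that $|X|,|Y|\le 2p/3$, $|S|\le\sqrt{8p}$, and no edge
joins $X$ to $Y$.
\end{theorem}

\begin{corollary}\label{cor:order}
The vertices of a $p$-vertex planar multigraph of maximum degree at most $3$ can
be ordered in polynomial time so that $O(\sqrt p)$ edges leave each initial
segment.
\end{corollary}

\begin{proof}
Take $X,Y,S$ from Theorem~\ref{thm:lt}. List $X$ and then $Y$, each ordered
recursively, and then $S$. At most $3\sqrt{8p}$ edges meet $S$. Every other edge
lies inside $X$ or inside $Y$, and an initial segment splits at most one of these
two sets. So at most $\sum_{i\ge0}3\sqrt{8(2/3)^ip}=O(\sqrt p)$ edges leave it.
\end{proof}

\section{Dynamic Programming for Disjoint Unions}\label{sec:dp}

Throughout this section, $H$ is an arbitrary graph and $q\ge1$.

\begin{definition}[Traces, profiles and tables]
Let $A\subseteq V(H)$. The \emph{trace} on $A$ of an independent set $I$ is
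\[\tr_A(I)=N_H(I\cap A)\setminus A.\]
The \emph{profile} of a $q$-coloring $(I_1,\dots,I_q)$ of $A$ is the multiset
$\{\tr_A(I_1),\dots,\tr_A(I_q)\}$. A \emph{table} for $A$ consists of
\begin{itemize}[nosep]
 \item the set $P(A)$ of profiles of all $q$-colorings of $A$, and
 \item for each trace on $A$, one independent subset of $A$ with that trace,
 called its \emph{representative}.
\end{itemize}
\end{definition}

Let $t(A)\ge1$ be the number of different traces on $A$, and put
\[\mu(A)=\min\big\{t(A)^q,\ (q+1)^{t(A)}\big\}.\]
A multiset can be specified by listing its elements or by giving their
multiplicities. Thus, for each $j\le q$, there are at most $\mu(A)$ multisets of
$j$ traces on $A$. In particular $t(A)\le\mu(A)$.

\begin{lemma}\label{lem:merge}
Let $A_0\subseteq V(H)$ be the disjoint union of $A_1,\dots,A_p$. From tables for
$A_1,\dots,A_p$, a table for $A_0$ can be computed in time polynomial in $|V(H)|$,
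$q$, $p$ and $M=\prod_{i=0}^p\mu(A_i)$.
\end{lemma}

\begin{proof}
Call $(\tr_{A_0}(I),\tr_{A_1}(I),\dots,\tr_{A_p}(I))$ the \emph{signature} of an
independent set $I\subseteq A_0$.

\begin{claim}\label{claim:exchange}
Let $I\subseteq A_0$ be independent. For each $i\in[p]$, let $J_i\subseteq A_i$ be
independent with $\tr_{A_i}(J_i)=\tr_{A_i}(I)$. Then $J_1\cup\dots\cup J_p$ is
independent and has the same signature as $I$.
\end{claim}

\begin{proof}
The sets $I\cap A_i$ and $J_i$ have the same neighbors outside $A_i$. Hence $J_i$
has no neighbor in $I\setminus A_i$, and replacing $I\cap A_i$ by $J_i$ keeps $I$
independent. For the same reason the traces on $A_i$ and $A_0$ are preserved. The
other parts are untouched. Make this replacement for $i=1,\dots,p$ in turn.
\end{proof}

The algorithm first tries all ways of choosing one representative from each of the
$p$ tables, and keeps the union whenever it is independent. By
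Claim~\ref{claim:exchange}, this finds every signature, and with it a
representative for every trace on $A_0$.

The \emph{sum} of a sequence of signatures is the tuple $(\pi_0,\dots,\pi_p)$ in
which $\pi_i$ is the multiset of their entries for $A_i$. Let $S_j$ be the set of
all sums of $j$ signatures, with repetitions allowed. The algorithm computes
$S_1,\dots,S_q$ in order: it obtains $S_{j+1}$ by adding each signature to each
member of $S_j$ and removing duplicates. Finally it outputs, as $P(A_0)$, the set
\[
 \big\{\pi_0 \;\big|\; (\pi_0,\dots,\pi_p)\in S_q
 \text{ and } \pi_i\in P(A_i)\text{ for all } i\in[p]\big\}.
\]

\block{Correctness}
Given a $q$-coloring of $A_0$, sum the signatures of its classes. The resulting
member of $S_q$ consists of the profiles of the coloring and of its restrictions
to $A_1,\dots,A_p$. So every profile in $P(A_0)$ is output.

Conversely, let $I_1,\dots,I_q\subseteq A_0$ be independent sets, not necessarily
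disjoint, whose signatures sum to $(\pi_0,\dots,\pi_p)$ with $\pi_i\in P(A_i)$ for
all $i\in[p]$. For each $i\in[p]$ take a coloring $(J_{i,1},\dots,J_{i,q})$ of
$A_i$ with profile $\pi_i$, and permute its colors so that
$\tr_{A_i}(J_{i,c})=\tr_{A_i}(I_c)$ for all $c\in[q]$. The $q$ sets
$J_{1,c}\cup\dots\cup J_{p,c}$ partition $A_0$. By Claim~\ref{claim:exchange}, the
$c$-th of them is independent and has the signature of $I_c$. So they form a
$q$-coloring of $A_0$ with profile $\pi_0$.

\block{Running Time}
There are $\prod_{i=1}^pt(A_i)\le M$ choices of representatives, and hence at most
$M$ signatures. Also $|S_j|\le M$ for all $j\le q$. So we perform at most $qM^2$
additions, each on a tuple containing at most $(p+1)q$ subsets of $V(H)$.
\end{proof}

\section{The Algorithm for Planar Graphs}\label{sec:planar}

Let $G$ and $q$ be as in Theorem~\ref{thm:main}. Hidden constants may depend on
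$d$. The cases $q=1$ and $q\ge n$ are trivial, so assume $2\le q<n$.

We begin by setting aside the vertices that are easy to color. Let $B(v)$ be the
set of vertices at distance at most $d$ from $v$ in $G$, and define
\[
 U=\{v\in V(G)\mid |B(v)|>q\},\qquad H=(G^d)[U],\qquad W=\bigcup_{u\in U}B(u).
\]
Greedily choose a maximal set $D\subseteq U$ whose balls $B(x)$, $x\in D$, are
pairwise disjoint. Each of these balls has more than $q$ vertices, so $k=|D|$
satisfies $k\le n/q$.

\begin{lemma}\label{lem:reduce}
The graph $G^d$ is $q$-colorable if and only if $H$ is. Moreover, in $G[W]$ every
vertex has distance at most $3d$ from $D$.
\end{lemma}

\begin{proof}
A vertex outside $U$ has fewer than $q$ neighbors in $G^d$, so a $q$-coloring of
$H$ extends greedily to $G^d$. The converse holds because $H$ is a subgraph of
$G^d$.

Let $w\in B(u)$ with $u\in U$. By maximality of $D$, there are $x\in D$ and
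$z\in B(u)\cap B(x)$. Shortest paths from $w$ to $u$, from $u$ to $z$, and from
$z$ to $x$ have length at most $d$ each, and stay inside
$B(u)\cup B(x)\subseteq W$.
\end{proof}

If $U$ is empty, the answer is YES. Otherwise $k\ge1$ and $|W|\ge3$, and we extend
$G[W]$ to a plane triangulation $\Gamma$. Breadth-first search in $\Gamma$,
started from all of $D$ at once, gives a spanning forest $F$ with root set $D$. It
has $|W|-k$ edges and depth at most $3d$. We also assign each vertex of $U$ to one
face of $\Gamma$ incident with it. The added edges only guide the computation:
independent sets, traces and tables always refer to $H$.

\begin{definition}[Regions and gates]
A \emph{region} is a set $R$ of faces of $\Gamma$, and $U(R)$ is the set of
vertices assigned to these faces. An edge of $\Gamma$ is a \emph{border edge} of
$R$ if exactly one of its two faces is in $R$. We write $\partial R$ for the set
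of endpoints of border edges. A \emph{gate} of $R$ is a border edge that is not in
$F$.
\end{definition}

The number of gates controls how a region interacts with the rest of the graph.

\begin{lemma}\label{lem:gates}
If a region $R$ has $g$ gates, then $|\partial R|\le(6d+2)g$ and
$t(U(R))\le(d+2)^{(6d+2)g}$.
\end{lemma}

\begin{proof}
Let $v\in\partial R$. Going once around $v$, we enter $R$ as often as we leave it,
so $v$ lies on at least two border edges. At most one of them leads to the parent
of $v$ in $F$. Hence $v$ is an endpoint of a gate or has a child in $\partial R$.
Descending in this way, we eventually reach an endpoint of a gate. So $\partial R$
is covered by the paths in $F$ from the at most $2g$ endpoints of gates to their
roots. Each such path has at most $3d+1$ vertices, which gives the first bound.

For a vertex of $\Gamma$ outside $\partial R$, either all or none of its incident
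faces are in $R$. Adjacent vertices share a face, so the same alternative holds
along any path that avoids $\partial R$. Therefore every path in $\Gamma$ from
$U(R)$ to $U\setminus U(R)$ meets $\partial R$, possibly in an endpoint. By the
definition of $W$, every path of $G$ that starts in $U$ and has length at most $d$
is a path of $\Gamma$. Thus, for $I\subseteq U(R)$ and $v\in U\setminus U(R)$,
\[
 v\in N_H(I)\iff \dist_G(I,b)+\dist_G(b,v)\le d\ \text{ for some } b\in\partial R,
\]
where the implication from right to left is the triangle inequality. So the trace
of $I$ is determined by the numbers $\min\{\dist_G(I,b),d+1\}$ for
$b\in\partial R$. There are at most $(d+2)^{|\partial R|}$ choices for these.
\end{proof}

Next we describe the \emph{gluing process}. It maintains a partition of the faces
into regions, starting with one region per face, and applies the following rule
for as long as possible.
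\begin{quote}
If a region has exactly one or two gates, pick one of them and unite the region
with the region on the other side of that gate.
\end{quote}

\begin{lemma}\label{lem:glue}
Every region arising in the gluing process has at most three gates. The process
ends with $p\le2k$ regions. In polynomial time these can be ordered as
$R_1,\dots,R_p$ so that each union $R_1\cup\dots\cup R_i$ has $O(\sqrt k)$ gates.
\end{lemma}

\begin{proof}
A single face has at most three gates. In a gluing step, the chosen edge is a gate
of both regions but not of their union. By induction, the union has at most
$(2-1)+(3-1)=3$ gates.

At any moment, let $p$ be the number of regions, and let $e$ be the number of
edges outside $F$ whose two faces lie in different regions. Initially,
\[e-p=(3|W|-6)-(|W|-k)-(2|W|-4)=k-2.\]
Each step lowers $p$ by one and $e$ by at least one, so $e-p\le k-2$ throughout.
If the process ends with $p=1$, we are done. Otherwise every final region has a
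border edge, since the dual of $\Gamma$ is connected. By Lemma~\ref{lem:gates} it
has a gate, and as the rule does not apply, it has exactly three. Then $e=3p/2$,
and so $p\le2k-4$.

Finally, form the cubic multigraph whose vertices are the final regions and whose
edges are their gates. Each region is connected in the dual of $\Gamma$ by
construction, so this multigraph is a minor of the dual and hence planar. The
gates of a union of regions are exactly the edges of the multigraph that leave it.
Corollary~\ref{cor:order} gives the required order.
\end{proof}

It remains to apply Lemma~\ref{lem:merge} along this process.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We run the gluing process and maintain a table for $U(R)$ for every current region
$R$. A single face is assigned at most three vertices, so its table is found by
brute force. Whenever two regions are united, we apply Lemma~\ref{lem:merge}. Let
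$R_1,\dots,R_p$ be the final regions, ordered as in Lemma~\ref{lem:glue}. We
obtain a table for $U$ in one of two ways.
\begin{enumerate}[label=(\alph*)]
 \item If $k\log(q+1)\le q\sqrt k$, apply Lemma~\ref{lem:merge} once, to all the
 sets $U(R_1),\dots,U(R_p)$.
 \item Otherwise, apply it to the two sets $U(R_1\cup\dots\cup R_{i-1})$ and
 $U(R_i)$, for $i=2,\dots,p$.
\end{enumerate}
We answer YES if and only if $P(U)$ is nonempty.

\block{Correctness}
Each vertex of $U$ is assigned to exactly one face. So all unions formed above are
disjoint, and we end with a table for $U$. The set $P(U)$ is nonempty exactly when
$H$ is $q$-colorable, and by Lemma~\ref{lem:reduce} this holds exactly when $G^d$
is $q$-colorable.

\block{Running Time}
If $R$ has at most three gates, then $t(U(R))=O(1)$ by Lemma~\ref{lem:gates}, and
so $\mu(U(R))\le(q+1)^{O(1)}$. Thus the fewer than $2n$ gluing steps take
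polynomial time, as does the construction of $H$, $\Gamma$ and $F$.

In case (a) we combine at most $2k$ such sets. Their union has $\mu(U)=1$, since
every trace on $U=V(H)$ is empty. Hence $M\le(q+1)^{O(k)}$ in
Lemma~\ref{lem:merge}. In case (b), each application involves three sets: the two
parts and their union. Each comes from a region with $O(\sqrt k)$ gates, and so
has $2^{O(\sqrt k)}$ traces by Lemma~\ref{lem:gates}. Now $\mu\le t^q$ gives
$M\le2^{O(q\sqrt k)}$.

The total time is therefore $2^{O(\min\{k\log(q+1),\,q\sqrt k\})}\cdot n^{O(1)}$.
As $k\le n/q$, this is the first bound of the theorem. The second follows from
$q<n$ and
\[
 \min\Big\{\frac nq\log(q+1),\ \sqrt{qn}\Big\}
 \le\Big(\frac nq\log(q+1)\Big)^{1/3}\big(\sqrt{qn}\big)^{2/3}
 =n^{2/3}\log^{1/3}(q+1).\qedhere
\]
\end{proof}

\section{Conclusion}

We have shown that one dynamic programming step, applied along a greedy gluing of
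faces, decides $q$-colorability of any fixed power of a planar graph in time
$2^{O(n^{2/3}\log^{1/3}n)}$. The hidden constants are large, and we have not tried
to reduce them.

The argument does not settle two questions raised in~\cite{AMNS}. The first is
whether the exponent $2/3$ can be lowered. Here the bottleneck is the last step,
which combines about $n^{2/3}$ regions using about $n^{1/3}$ colors. The second is
whether subexponential time is possible for graphs that exclude a fixed minor.
Section~\ref{sec:dp} and Lemma~\ref{lem:reduce} hold in every graph, so it would
suffice to find substitutes for Lemmas~\ref{lem:gates} and~\ref{lem:glue}.

\end{document}
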